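\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=24mm]{geometry}
\usepackage{enumitem}
\usepackage{tcolorbox}
\usepackage[colorlinks=true,allcolors=blue!50!black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Question}[theorem]{Question}
\newtheorem{Answer}[theorem]{Answer}
\tcolorboxenvironment{Question}{colback=blue!3,colframe=blue!45!black,
  boxrule=0.7pt,sharp corners}
\tcolorboxenvironment{Answer}{colback=green!3,colframe=green!40!black,
  boxrule=0.7pt,sharp corners}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\T}{\mathsf T}

\title{On Primitive Elements of Free Solvable Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

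\begin{document}
\maketitle

\begin{abstract}
We answer two questions about the free solvable group of rank $n\geq4$ and
derived length $d\geq3$.  No algorithm decides whether a given element is
primitive, and some non-primitive elements are uniformly distributed on every
finite solvable group of derived length at most $d$.  Neither phenomenon occurs
in free groups or in free metabelian groups.  Both proofs rest on one
construction, which turns a set of Wang tiles into a group element.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
\phantomsection
\addcontentsline{toc}{section}{Introduction}

This paper is about recognizing the members of free bases in free solvable
groups.  In free groups and in free metabelian groups there are two ways to do
so: by an algorithm, and by counting solutions of equations in finite groups.
We prove that both fail from derived length three onwards, in every rank at
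least four.  Rank three is not settled here.

\subsection*{Motivation}

There are two reasons to study these tests.

\begin{enumerate}
  \item Free solvable groups have decidable word and conjugacy problems
  \cite{KR66}; see \cite{R21} for a survey of their algorithmic theory.
  Primitivity is the most basic instance of Whitehead's problem, which asks
  whether two elements lie in one orbit of the automorphism group.

  \item The counting test holds for metabelian groups and for the variety of
  all groups.  It is natural to expect it in the solvable varieties between
  them.  Its failure gives an automorphic orbit that finite quotients cannot
  detect, namely the orbit of a free generator.
\end{enumerate}

\subsection*{Organization}

Each question has its own section, which recalls the earlier results before
giving the answer and its proof.  The second section reuses the construction of
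the first.

\begin{itemize}
  \item Section~\ref{sec:algorithm} shows that primitivity is undecidable.
  \item Section~\ref{sec:measure} shows that measure-preserving elements need
  not be primitive, and that they cannot be recognized algorithmically either.
\end{itemize}

\bigskip
Throughout, $u^g=g^{-1}ug$ and $[u,g]=u^{-1}u^g$.  The \emph{derived series}
of a group $G$ is denoted by $G=G^{(0)}\geq G^{(1)}\geq\cdots$.

\section{Recognizing primitive elements of free solvable groups}
\label{sec:algorithm}

For the free group $F_n$ on $x_1,\ldots,x_n$, the quotient
\[
S_{n,d}=F_n/F_n^{(d)}
\]
is the \emph{free solvable group} of rank $n$ and derived length $d$.  An
element of $S_{n,d}$ is \emph{primitive} if some automorphism takes $x_1$ to
it.

Whitehead found an algorithm for the corresponding property in $F_n$
\cite{W36}.  An element of the free metabelian group $S_{n,2}$ is primitive
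exactly when its Fox derivatives generate the unit ideal of a Laurent
polynomial ring, and this can be decided \cite{R91,T92,GGN94}.  In $S_{2,d}$,
automorphisms that are trivial on the abelianization are inner \cite{BFM76},
so primitivity reduces to the conjugacy problem.  For $d\geq3$, Umirbaev showed
that subgroup membership is undecidable \cite{U95}.  To our knowledge, the
following question had not been answered for any $n,d\geq3$.

\begin{Question}
Let $n,d\geq3$.  Is there an algorithm that decides whether a word in
$x_1,\ldots,x_n$ represents a primitive element of $S_{n,d}$?
\end{Question}

\begin{Answer}
\label{ans:algorithm}
No, whenever $n\geq4$.  In particular, Whitehead's problem is undecidable in
$S_{n,d}$ for all $n\geq4$ and $d\geq3$, even if one of the two elements is
required to be $x_1$.
\end{Answer}

We reduce from the domino problem.  Lohrey and Steinberg used tilings to study
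submonoids of free metabelian groups \cite{LS11}, and Pogudin, Scanlon and
Wibmer used them to prove that systems of polynomial equations on a grid are
undecidable \cite{PSW20}.  Our tile polynomials are of the latter kind.  The
transvections in Lemma~\ref{lem:primitive} adapt a familiar stable range
argument \cite{B64}.

\subsection{Solution}

We argue in three stages.
\begin{enumerate}
  \item To a tile set $\tau$ we attach an element $w_\tau$ and a right ideal
  $\mathfrak r_\tau$ of the group ring of $S_{n,d-1}$.  If
  $1\in\mathfrak r_\tau$, two explicit automorphisms show that $w_\tau$ is
  primitive.
  \item If $1\notin\mathfrak r_\tau$, a prime ideal of a commutative subring
  yields a tiling of the plane.
  \item A tiling yields a module with a nonzero vector annihilated by all Fox
  derivatives of $w_\tau$.  Then $w_\tau$ is not primitive.
\end{enumerate}

A \emph{tile set} consists of an integer $k\geq1$ and a subset
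$\tau\subseteq\{1,\ldots,k\}^3$.  A \emph{tiling} is a map
$t\colon\Z^2\to\{1,\ldots,k\}$ such that
\[
\bigl(t(r,s),\,t(r+1,s),\,t(r,s+1)\bigr)\in\tau
\qquad\text{for all }(r,s)\in\Z^2.
\]
A map on $\Z^2$ is \emph{periodic} if it factors through $(\Z/m)^2$ for some
$m\geq1$.  A set of Wang tiles gives a tile set in this sense: number the
tiles, and list the triples in which the first tile matches the second on its
right and the third above it.

\begin{theorem}[Berger \cite{B66}]
\label{thm:berger}
No algorithm decides whether a tile set admits a tiling.  Some tile set admits
a tiling but no periodic tiling.
\end{theorem}

Fix $n\geq4$ and $d\geq3$ for the rest of the paper, and put
\[
S=S_{n,d},\qquad R=S^{(d-1)},\qquad M=S/R=S_{n,d-1},\qquad C=M^{(d-2)}.
\]
Write $\bar u$ for the image of $u\in S$ in $M$, and keep the letters $x_i$ for
the generators of all these groups.  The group $R$ is a left module over
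$\Lambda=\Z M$, with $g$ acting by $u\mapsto gug^{-1}$.  The group $C$ is free
abelian, so $A=\Z C$ is a commutative domain.  We use freely that a subset of
the basis generates a free solvable retract, and that free solvable groups are
torsion-free and residually finite $2$-groups \cite{G57}.

The Fox derivatives \cite{F53} give a map
\[
D\colon S\longrightarrow\Lambda^{1\times n},\qquad
D(u)=(\partial_1u,\ldots,\partial_nu).
\]
It is determined by $D(uu')=D(u)+\bar uD(u')$ and $D(x_i)=e_i$, where $e_i$ is
the $i$-th standard row.  Put $b=(x_1-1,\ldots,x_n-1)^{\T}$.

\begin{proposition}
\label{prop:fox}
The map $D$ has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
  \item $D(u)b=\bar u-1$ for every $u\in S$.
  \item $D$ is injective, and it restricts to a module isomorphism from $R$
  onto $\{\rho\in\Lambda^{1\times n}:\rho b=0\}$.  We denote the inverse
  isomorphism by $E$.
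  \item If $u$ is primitive, then $D(u)\gamma=1$ for some column $\gamma$ over
  $\Lambda$.
  \item Let $\rho$ be a row and $\gamma$ a column over $\Lambda$, with
  $\rho b=0$ and $\rho\gamma=0$.  Then $S$ has an automorphism $\varphi$ such
  that $D(\varphi(u))=D(u)(I+\gamma\rho)$ for all $u\in S$.
\end{enumerate}
\end{proposition}

\begin{proof}
Item (i) is Fox's fundamental formula, and (ii) is the Magnus embedding
together with the description of its image \cite{M39,RS70}.  For an
endomorphism $\varphi$ of $S$, let $\bar\varphi$ be the induced endomorphism of
$\Lambda$, and let $J(\varphi)$ be the matrix with rows $D(\varphi(x_i))$.  The
chain rule reads
\[
D(\varphi(u))=\bar\varphi(D(u))\,J(\varphi).
\]
Suppose that $u=\varphi(x_1)$ for an automorphism $\varphi$.  Apply the chain
rule to $\varphi^{-1}$ and $u$, and then apply $\bar\varphi$.  This gives
$D(u)\,\bar\varphi(J(\varphi^{-1}))=e_1$, and the first column proves (iii).

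For (iv), let $\gamma_i$ be the entries of $\gamma$, and define endomorphisms
by $\varphi_\pm(x_i)=E(\pm\gamma_i\rho)\,x_i$.  They induce the identity on
$M$, and $J(\varphi_\pm)=I\pm\gamma\rho$.  These two matrices are mutually
inverse because $\rho\gamma=0$.  By the chain rule and the injectivity of $D$,
so are $\varphi_+$ and $\varphi_-$.
\end{proof}

Our first task is to find convenient coordinates on the module $D(R)$.  Choose
a nontrivial element
\[
a\in\langle x_2,x_3\rangle^{(d-2)}\leq C,
\]
and let $\Sigma\subset A$ be the multiplicative monoid generated by the
elements $a^g-1$ with $g\in M$.  Since $\Lambda$ is free over the domain $A$ on
either side, $\Sigma$ contains no zero divisors of $\Lambda$.  Since $\Sigma$
is commutative and invariant under conjugation by $M$, it is a left and right
Ore set.  Hence $\Lambda$ embeds in the localization $\Lambda_\Sigma$.

\begin{lemma}
\label{lem:frame}
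There are an element $\delta\in\Sigma$, rows $\alpha_1,\alpha_2,\alpha_3$ and
columns $\beta_1,\beta_2,\beta_3$ over $\Lambda$, and a row $\theta$ over
$\Lambda_\Sigma$, such that
\[
\alpha_ib=0,\qquad
\alpha_i\beta_j=\begin{cases}\delta,&i=j,\\0,&i\neq j,\end{cases}\qquad
e_1\beta_j=\begin{cases}1,&j=1,\\0,&j\neq1,\end{cases}
\]
and
\begin{equation}
\label{eq:alpha}
\alpha_1=\delta\bigl(e_1-(x_1-1)\theta\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Lift $a$ to an element $\tilde a\in\langle x_2,x_3\rangle\leq S$.  The row
$D(\tilde a)$ vanishes outside the coordinates $2$ and $3$, and
$D(\tilde a)b=a-1$.  Therefore
\[
\theta=e_4+(2-x_4)(a-1)^{-1}D(\tilde a)
\]
satisfies $\theta b=1$, and its entries satisfy $\theta_1=0$ and $\theta_4=1$.
For $1\leq i,j\leq3$, put
\[
\alpha_i'=e_i-(x_i-1)\theta,\qquad
\beta_j'=e_j^{\T}-e_4^{\T}\theta_j.
\]
Then $\alpha_i'b=0$ and $\theta\beta_j'=0$.  Hence
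$\alpha_i'\beta_j'=e_i\beta_j'$, which is $1$ if $i=j$ and $0$ otherwise.  Also
$\beta_1'=e_1^{\T}$.

Choose $\sigma\in\Sigma$ such that all entries of every $\sigma\alpha_i'$ and
every $\beta_j'\sigma$ lie in $\Lambda$.  A product of a common left
denominator and a common right denominator will do, as $\Sigma$ is commutative.
Now take
\[
\delta=\sigma^2,\qquad
\alpha_1=\sigma^2\alpha_1',\qquad \beta_1=\beta_1',\qquad
\alpha_i=\sigma\alpha_i',\qquad \beta_i=\beta_i'\sigma\quad(i=2,3).
\qedhere
\]
\end{proof}

Next we locate a copy of the plane.  Let $L=\langle x_1,x_4\rangle\leq M$, and
let $L_0\cong S_{2,d-2}$ be its image in $M/C$.  If $d=3$, put $y=x_4$ and
$z=x_1$.  If $d\geq4$, choose $y\in L^{(d-3)}\setminus C$ and put
$z=y^{x_1}$.  In both cases $y,z\in L^{(d-3)}$, so $y$ and $z$ commute
modulo~$C$.

\begin{lemma}
\label{lem:plane}
The homomorphism $\iota\colon\Z^2\to L_0$, $(r,s)\mapsto z^ry^sC$, is
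injective.  For every $m\geq1$, there is a finite quotient $H$ of $L_0$ such
that the kernel of the composite $\Z^2\to L_0\to H$ is contained in $m\Z^2$.
\end{lemma}

\begin{proof}
If $d=3$, then $\iota$ is an isomorphism and there is nothing to prove.  Let
$d\geq4$ and $K=S_{2,d-3}$.  The Magnus embedding places $L_0$ in
$(\Z K)^2\rtimes K$.  It sends $y$ to a nonzero vector $\xi\in(\Z K)^2$ and
sends $z$ to $x_1^{-1}\xi$.  As $x_1$ has infinite order in $K$, these two
vectors have different supports in $K$.  They are therefore linearly
independent, and $\iota$ is injective.

Take a finite quotient $K\to K_0$ that is injective on the union of the two
supports.  The two vectors stay independent in $(\Z K_0)^2$; call their span
$P$.  Let $e$ be the exponent of the torsion subgroup of $(\Z K_0)^2/P$.  Then
$P\cap me(\Z K_0)^2\subseteq mP$.  So the image of $L_0$ in
$\bigl((\Z/me)K_0\bigr)^2\rtimes K_0$ serves as $H$.
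\end{proof}

Define $c$ as the left-normed commutator
\[
c=[x_2,\underbrace{y,\ldots,y}_{d-2}\,].
\]
Since $y\in M^{(d-3)}$, induction on $i$ shows that the commutator with $i$
copies of $y$ lies in $M^{(i)}$ for $i\leq d-2$.  Thus $c\in C$.  Put
$c_{r,s}=c^{z^ry^s}$.  These elements commute with one another, and
\[
c_{r,s}^{\,z}=c_{r+1,s},\qquad c_{r,s}^{\,y}=c_{r,s+1}.
\]
All the data chosen so far depend only on $n$ and $d$.

Now let $\tau\subseteq\{1,\ldots,k\}^3$ be a tile set, and let $p$ be the least
odd prime greater than $k$.  Consider the integer polynomials
\[
f(X)=\prod_{i=1}^k(X-i),\qquad f_i(X)=\frac{f(X)}{X-i}\quad(1\leq i\leq k),
\]
and the following elements of $A$:
\[
\Pi=\sum_{(i,j,l)\in\tau}f_i(c_{0,0})\,f_j(c_{1,0})\,f_l(c_{0,1}),
\qquad
h=\bigl(k!\cdot\Pi\cdot\delta\cdot y\delta y^{-1}\bigr)^{p-1}.
\]
Put
\[
\lambda_1=-(k!\,\Pi\,\delta)^{p-1}(y\delta y^{-1})^{p-2}\,y,
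\qquad
\lambda_2=f(c_{0,-1}),
\]
so that $\lambda_1\delta=-hy$.  The element that we attach to $\tau$ is
\[
w_\tau=E(\lambda_1\alpha_1+\lambda_2\alpha_2)\,x_1\in S.
\]
It satisfies
\begin{equation}
\label{eq:row}
D(w_\tau)=e_1+\lambda_1\alpha_1+\lambda_2\alpha_2.
\end{equation}
By Lemma~\ref{lem:frame},
\begin{equation}
\label{eq:three}
D(w_\tau)b=x_1-1,\qquad
D(w_\tau)\beta_1=1-hy,\qquad
D(w_\tau)\beta_2=f(c_{0,-1})\,\delta.
\end{equation}
Let $\mathfrak r_\tau$ be the right ideal of $\Lambda$ generated by these three
elements.

In this section we need the next lemma only for $\varepsilon=0$.  The general
case, like the statements on periodic tilings below, is used in
Section~\ref{sec:measure}.

\begin{lemma}
\label{lem:primitive}
If $\varepsilon\in\Lambda$ and $1-\varepsilon\in\mathfrak r_\tau$, then
$w'=E(\varepsilon\lambda_1\alpha_3)\,w_\tau$ is primitive.  In particular,
$w_\tau$ is primitive if $\mathfrak r_\tau=\Lambda$.
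\end{lemma}

\begin{proof}
By \eqref{eq:three}, there are $\mu_0,\mu_1,\mu_2\in\Lambda$ such that the
column
\[
\gamma=b\mu_0+\beta_1\mu_1+\beta_2\mu_2
\]
satisfies $D(w_\tau)\gamma=1-\varepsilon$.  Lemma~\ref{lem:frame} gives
$\alpha_3\gamma=0$.  Since $D(w')=D(w_\tau)+\varepsilon\lambda_1\alpha_3$, we
also have $D(w')\gamma=1-\varepsilon$.  Apply Proposition~\ref{prop:fox}(iv) to
the row $\lambda_1\alpha_3$ and the column $\gamma$.  The resulting
automorphism $\varphi_1$ satisfies
\[
D(\varphi_1(w'))=D(w')+(1-\varepsilon)\lambda_1\alpha_3=e_1+\rho,
\qquad\text{where }
\rho=\lambda_1\alpha_1+\lambda_2\alpha_2+\lambda_1\alpha_3.
\]
On the other hand,
\[
\rho b=0,\qquad
\rho(\beta_1-\beta_3)=\lambda_1\delta-\lambda_1\delta=0,\qquad
e_1(\beta_1-\beta_3)=1.
\]
So the row $\rho$ and the column $\beta_1-\beta_3$ give an automorphism
$\varphi_2$ with $D(\varphi_2(x_1))=e_1+\rho$.  As $D$ is injective,
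$\varphi_1(w')=\varphi_2(x_1)$.
\end{proof}

\begin{lemma}
\label{lem:module-to-tiling}
Let $V$ be a right $\Lambda$-module containing a vector $v\neq0$ with
$v\mathfrak r_\tau=0$.  Then $\tau$ admits a tiling.  If $V$ is finite, then
$\tau$ admits a periodic tiling.
\end{lemma}

\begin{proof}
The set $\mathfrak j=\{u\in A:vu=0\}$ is a proper ideal of $A$.  From $vx_1=v$
we see that $\mathfrak j$ is stable under conjugation by $x_1^{\pm1}$.  From
$v=vhy$ we obtain $vu^y=vhuy$ for all $u\in A$.  Hence
\begin{equation}
\label{eq:rule}
hu\in\mathfrak j\quad\Longrightarrow\quad u^y\in\mathfrak j.
\end{equation}
In particular $\mathfrak j^y\subseteq\mathfrak j$.  Since $z$ is $x_1$ or
$x_1^{-1}yx_1$, also $\mathfrak j^z\subseteq\mathfrak j$.

We apply \eqref{eq:rule} three times.  First,
$f(c_{0,-1})\delta\in\mathfrak j$ and $\delta$ divides $h$.  Thus
$f(c_{0,0})\in\mathfrak j$, and so
\begin{equation}
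\label{eq:colors}
f(c_{r,s})\in\mathfrak j\qquad(r,s\geq0).
\end{equation}

Second, let $(i,j,l)\notin\tau$ and put
$\omega=f_i(c_{0,0})f_j(c_{1,0})f_l(c_{0,1})$.  For $i\neq i'$, the polynomial
$f$ divides $f_if_{i'}$.  Each summand of $\Pi$ differs from $\omega$ in at
least one index, so \eqref{eq:colors} gives $\Pi\omega\in\mathfrak j$.  Since
$\Pi$ divides $h$, we get $\omega^y\in\mathfrak j$.  Therefore
\begin{equation}
\label{eq:forbidden}
f_i(c_{r,s})\,f_j(c_{r+1,s})\,f_l(c_{r,s+1})\in\mathfrak j
\qquad(r\geq0,\ s\geq1,\ (i,j,l)\notin\tau).
\end{equation}

Third, suppose that $(k!)^q\in\mathfrak j$ for some $q\geq1$.  As $k!$ divides
$h$, it follows that $(k!)^{q-1}\in\mathfrak j$.  Repeating this gives
$1\in\mathfrak j$, which is false.  Thus $\mathfrak j$ contains no power of
$k!$, and there is a prime ideal $\mathfrak p\supseteq\mathfrak j$ of $A$ with
$k!\notin\mathfrak p$.

The integers $1,\ldots,k$ are distinct in the domain $A/\mathfrak p$.  By
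\eqref{eq:colors}, for $r,s\geq0$ there is a unique $t(r,s)\in\{1,\ldots,k\}$
with $c_{r,s}\equiv t(r,s)\pmod{\mathfrak p}$.  Moreover,
$f_i(c_{r,s})\notin\mathfrak p$ for $i=t(r,s)$.  By \eqref{eq:forbidden}, the
map $t$ satisfies the tiling condition on the quadrant $r\geq0$, $s\geq1$.
Hence arbitrarily large squares can be tiled, and compactness gives a tiling of
$\Z^2$.

If $V$ is finite, then $y^m$ and $z^m$ act trivially on $V$ for some $m\geq1$.
The elements $c_{r,s}$, $c_{r+m,s}$ and $c_{r,s+m}$ then act in the same way,
so they are congruent modulo $\mathfrak j$.  Thus $t$ has period $m$ in both
coordinates on the quadrant, and it extends to a periodic tiling.
\end{proof}

\begin{lemma}
\label{lem:tiling-to-module}
If $\tau$ admits a tiling, then there are a right $\Fp M$-module $V$ and a
vector $v\neq0$ in $V$ such that $v\,\partial_iw_\tau=0$ for all $i$.  If
$\tau$ admits a periodic tiling, then $V$ can be chosen finite.
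\end{lemma}

\begin{proof}
The module is a tensor product.  Its first factor makes $\Sigma$ act
invertibly, and its second factor carries the tiling.

\emph{The first factor.}  Among the finite $2$-group quotients of
$\langle x_2,x_3\rangle\leq M$ in which $a$ survives, choose one of least
order, and call it $W$.  The image of $a$ lies in every nontrivial normal
subgroup of $W$, so it is a central involution.  Let $M$ act on
$V_1=\Fp W(1-a)$ by right multiplication, through the retraction
$M\to\langle x_2,x_3\rangle$ that kills the other generators.  Then $V_1$ is
finite and nonzero, and $a$ acts on it as $-1$.  The subgroup $L$ acts
trivially.  Since $y\in L$, so do all the elements $c_{r,s}$.

\emph{The second factor.}  Let $t$ be a tiling.  As $p>k$, we may regard $t$ as
a map $\Z^2\to\Fp^\times$.  For any map $\psi\colon\Z^2\to\Fp^\times$, put
\[
(\nabla\psi)(r,s)=\psi(r,s+1)/\psi(r,s).
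\]
Every $\chi\colon\Z^2\to\Fp^\times$ equals $\nabla\psi$ for a unique $\psi$
with $\psi(r,0)=1$ for all $r$.  If $\chi$ has period $m$ in both coordinates,
then this $\psi$ has period $m(p-1)$ in both.  Hence there is $\psi_0$ with
$\nabla^{d-2}\psi_0=t$, and $\psi_0$ is periodic if $t$ is.

By Lemma~\ref{lem:plane}, there is a quotient $H$ of $L_0$ such that $\psi_0$
factors through the image of $\Z^2$ in $H$.  We take $H$ finite if $t$ is
periodic, and $H=L_0$ otherwise.  Choose representatives $g_0$ for the right
cosets of this image, and define
\[
\psi\colon H\to\Fp^\times,\qquad \psi(z^ry^sg_0)=\psi_0(r,s).
\]
Let $V_2$ be the space of all functions $H\to\Fp$, with the right action
$(\phi\cdot g)(g')=\phi(gg')$ of $H$.  Let $x_1$ and $x_4$ act through their
images in $H$, let $x_2$ act as multiplication by $\psi$, and let the other
generators act trivially.  These operators lie in $(\Fp^\times)^H\rtimes H$, a
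group of derived length at most $d-1$.  So they define an action of $M$.  The
subgroup $\langle x_2,x_3\rangle$ acts through a cyclic group, and hence $a$
acts trivially.

Conjugation by $g\in L$ turns multiplication by a function $\phi$ into
multiplication by $\phi\cdot g$.  It follows that $c$ acts as multiplication by
the function
\[
z^ry^sg_0\longmapsto(\nabla^{d-2}\psi_0)(r,s)=t(r,s),
\]
and that $c_{r',s'}$ acts as multiplication by
$z^ry^sg_0\mapsto t(r+r',s+s')$.

\emph{The product.}  Let $M$ act diagonally on $V=V_1\otimes_{\Fp}V_2$.  This
module is finite if $H$ is.  The element $a$ acts as $-1$, so every element of
$\Sigma$ acts as a power of $-2$.  Since $p$ is odd, the action extends to
$\Lambda_\Sigma$.

The element $\lambda_2=f(c_{0,-1})$ acts as zero, because $f$ vanishes on the
values of $t$.  The element $\Pi$ acts on the second factor as multiplication
by a function.  At a point where $c_{0,0},c_{1,0},c_{0,1}$ take the values
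$i,j,l$, we have $(i,j,l)\in\tau$, and this function has the value
$f_i(i)f_j(j)f_l(l)\neq0$.  The elements $k!$, $\delta$ and $y\delta y^{-1}$
act as nonzero scalars.  By Fermat's little theorem, $h$ acts as the identity.

Finally, let $v=v_1\otimes\mathbf 1$, where $v_1\in V_1$ is nonzero and
$\mathbf 1$ is the constant function.  This vector is fixed by $L$.  Thus
$v(x_1-1)=0$ and $v\lambda_1\delta=-vhy=-v$.  By \eqref{eq:row} and
\eqref{eq:alpha}, the following holds in $V^n$:
\[
vD(w_\tau)
=ve_1+v\lambda_1\delta\bigl(e_1-(x_1-1)\theta\bigr)+v\lambda_2\alpha_2
=v(x_1-1)\theta=0.
\qedhere
\]
\end{proof}

\begin{proposition}
\label{prop:main}
The element $w_\tau$ is primitive if and only if $\tau$ admits no tiling.
\end{proposition}

\begin{proof}
Suppose that there is no tiling.  Lemma~\ref{lem:module-to-tiling}, applied to
the class of $1$ in $\Lambda/\mathfrak r_\tau$, shows that
$\mathfrak r_\tau=\Lambda$.  Hence $w_\tau$ is primitive by
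Lemma~\ref{lem:primitive}.

Suppose that there is a tiling, and take $v$ as in
Lemma~\ref{lem:tiling-to-module}.  An equality $D(w_\tau)\gamma=1$ would imply
$v=0$.  By Proposition~\ref{prop:fox}(iii), $w_\tau$ is not primitive.
\end{proof}

\begin{proof}[Proof of Answer~\ref{ans:algorithm}]
Fix words for $y$, $z$, $c$, $E(\alpha_1)$ and $E(\alpha_2)$, and an expression
for $\delta$ as an integer combination of words.  None of these depends on
$\tau$.  Given $\tau$, we can expand $\lambda_1$ and $\lambda_2$ as integer
combinations of words.  Since
\[
E\Bigl(\sum_gm_g\,g\,\alpha_i\Bigr)=\prod_g g\,E(\alpha_i)^{m_g}g^{-1},
\]
we can then write down a word representing $w_\tau$.  By
Proposition~\ref{prop:main}, an algorithm for primitivity would decide whether
$\tau$ admits a tiling.  This contradicts Theorem~\ref{thm:berger}.
\end{proof}

\subsection{The remaining rank}

Together with the results recalled at the start of this section,
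Answer~\ref{ans:algorithm} settles the primitivity problem for all $S_{n,d}$
except those with $n=3$ and $d\geq3$.  We do not know the answer in that case.
Our construction needs three independent rows in $D(R)$: two carry the tiling,
and the third makes room for the automorphisms in Lemma~\ref{lem:primitive}.
The module $D(R)$ has rank $n-1$, so this requires $n\geq4$.

\section{Measure-preserving elements of free solvable groups}
\label{sec:measure}

An element $w\in S_{n,d}$ defines a \emph{word map} $G^n\to G$ on each group
$G$ of derived length at most $d$.  Call $w$ \emph{measure-preserving} if, for
every such finite $G$, all fibers of this map have cardinality $|G|^{n-1}$.
Primitive elements are measure-preserving, since automorphisms of $S_{n,d}$
permute the set $\operatorname{Hom}(S_{n,d},G)=G^n$.

Puder and Parzanchevski proved the converse for $F_n$, with $G$ ranging over
all finite groups \cite{PP15}.  Timoshenko proved it for free metabelian groups
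\cite{T13a,T13b}.  The solvable varieties of larger derived length lie between
these two cases.

\begin{Question}
Let $d\geq3$.  Is every measure-preserving element of $S_{n,d}$ primitive?
\end{Question}

\begin{Answer}
\label{ans:measure}
No.  For all $n\geq4$ and $d\geq3$, the group $S_{n,d}$ contains a
measure-preserving element that is not primitive.  It can be chosen in the
closure of the set of primitive elements in the profinite topology.  Moreover,
no algorithm decides whether an element of $S_{n,d}$ is measure-preserving.
\end{Answer}

\subsection{Solution}

We retain the notation of Section~\ref{sec:algorithm}.  Primitivity of $w_\tau$
depends on all tilings, whereas finite quotients see only the periodic ones.

\begin{proposition}
\label{prop:periodic}
For a tile set $\tau$, the following conditions are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
  \item There is no periodic tiling.
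  \item For every homomorphism $\pi$ from $S$ to a finite group, there is a
  primitive element $w'$ with $\pi(w')=\pi(w_\tau)$.
  \item The element $w_\tau$ is measure-preserving.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume (i), and let $\pi$ be given.  The $\Lambda$-module $R/(R\cap\ker\pi)$ is
finite, so its annihilator $\mathfrak a$ is a two-sided ideal of finite index
in $\Lambda$.  The right module $\Lambda/(\mathfrak r_\tau+\mathfrak a)$ is
then finite, and the class of $1$ is annihilated by $\mathfrak r_\tau$.  By
Lemma~\ref{lem:module-to-tiling}, this module is zero.  Hence
$1-\varepsilon\in\mathfrak r_\tau$ for some $\varepsilon\in\mathfrak a$.  By
Lemma~\ref{lem:primitive}, the element
$w'=E(\varepsilon\lambda_1\alpha_3)\,w_\tau$ is primitive.  Its first factor
lies in $\mathfrak aR\subseteq\ker\pi$.  This proves (ii).

Assume (ii), and let $G$ be a finite group of derived length at most $d$.  Take
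$\pi$ to be the product of all homomorphisms $S\to G$.  Then $w_\tau$ has the
same word map on $G$ as a primitive element.  This proves (iii).

It remains to show that (iii) fails when there is a periodic tiling.  Let $V$
and $v$ be given by Lemma~\ref{lem:tiling-to-module}, with $V$ finite.  The
dual space $B=\operatorname{Hom}(V,\Fp)$ is a left $\Lambda$-module, with
$(\lambda\phi)(v')=\phi(v'\lambda)$.  Let $Q$ be the image of $M$ in
$\operatorname{GL}(B)$, and let $q_i^0\in Q$ be the image of $x_i$.  The finite
group $G=B\rtimes Q$ has derived length at most $d$.

Since $\bar w_\tau=x_1$, the product rule for Fox derivatives gives
\[
w_\tau\bigl((\phi_1,q_1),\ldots,(\phi_n,q_n)\bigr)
=\Bigl(\sum_{i=1}^n(\partial_iw_\tau)(q_1,\ldots,q_n)\,\phi_i,\ q_1\Bigr).
\]
We count the preimages of $(0,q_1^0)$.  There are $|Q|^{n-1}$ tuples
$(q_1,\ldots,q_n)$ with $q_1=q_1^0$.  For each of them, the admissible tuples
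$(\phi_1,\ldots,\phi_n)$ form the kernel of a linear map $B^n\to B$.  This
kernel has at least $|B|^{n-1}$ elements.  For the tuple
$(q_1^0,\ldots,q_n^0)$, every functional in the image of the map vanishes on
$v$, because $v\,\partial_iw_\tau=0$.  So the map is not surjective, and its
kernel has more than $|B|^{n-1}$ elements.  The fiber therefore has more than
$|G|^{n-1}$ elements, and $w_\tau$ is not measure-preserving.
\end{proof}

For the algorithmic assertion we use a refinement of Berger's theorem.

\begin{theorem}[Gurevich--Koryakov \cite{GK72}]
\label{thm:gk}
No decidable class of tile sets contains every tile set without a tiling and
excludes every tile set with a periodic tiling.
\end{theorem}

\begin{proof}[Proof of Answer~\ref{ans:measure}]
By Theorem~\ref{thm:berger}, some tile set $\tau$ admits a tiling but no
periodic tiling.  Proposition~\ref{prop:main} shows that $w_\tau$ is not
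primitive.  Proposition~\ref{prop:periodic} shows that it is
measure-preserving and lies in the profinite closure of the set of primitive
elements.

If measure preservation were decidable, then so would be the class of tile sets
with no periodic tiling, by Proposition~\ref{prop:periodic} and the
computability of $\tau\mapsto w_\tau$.  This contradicts Theorem~\ref{thm:gk}.
\end{proof}

\subsection{Intermediate criteria}

The same argument rules out every decidable condition between the two
properties.  Suppose that a decidable subset $X\subseteq S_{n,d}$, with
$n\geq4$ and $d\geq3$, contained all primitive elements and consisted of
measure-preserving ones.  By Propositions~\ref{prop:main}
and~\ref{prop:periodic}, the class $\{\tau:w_\tau\in X\}$ would contradict
Theorem~\ref{thm:gk}.  Our method says nothing about measure-preserving
elements in ranks two and three.

\end{document}
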